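# A short proof of the classification of infinite algebraic subgroups of the real Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the maximal infinite algebraic subgroups of the real plane Cremona group, using neither Mori theory nor the Sarkisov program. The classification is due to Robayo and Zimmermann. Their statement needs three corrections, including one additional family, and we prove it in corrected form.

## 1. Introduction

Blanc [Bl] classified the maximal algebraic subgroups of the complex plane Cremona group. The infinite ones were then treated over $\mathbb R$ by Robayo and Zimmermann [RZ], and over perfect fields by Schneider and Zimmermann [SZ]. These proofs find candidates with the equivariant minimal model program, compute their automorphism groups case by case, and test maximality against Iskovskikh's list of Sarkisov links.

Here we work instead with the curves preserved by the identity component of the group. An anticanonical divisor containing these curves replaces Mori theory, and their self-intersection numbers replace the Sarkisov program. Comessatti's classification of real surfaces is not needed either. One computation covers all del Pezzo surfaces of degree 6, and one equation covers the remaining conic bundles.

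Let $D_6$ be the dihedral group of order 12 and $\mathcal Q_{3,1}\subset\mathbb P^3$ the quadric $w^2=x^2+y^2+z^2$. Let $X_{[2]}$ be the blow-up of $\mathcal Q_{3,1}$ in two non-real conjugate points. The planes through these points make $X_{[2]}$ a conic bundle with two singular fibres, both real. For a real conic bundle $\pi\colon X\to\mathbb P^1$, let $\Delta\subset\mathbb P^1(\mathbb C)$ be the image of the singular fibres, and let $H_\Delta\subset \mathrm{PGL}_2(\mathbb R)$ be the group preserving both $\Delta$ and $\pi(X(\mathbb R))$.

**Theorem 1.1.** *Each infinite algebraic subgroup of $\mathrm{Bir}_{\mathbb R}(\mathbb P^2)$ lies in a maximal algebraic subgroup. Up to conjugacy, the infinite maximal ones are exactly the following groups $G=\mathrm{Aut}_{\mathbb R}(X)$.*

1. *$X=\mathbb P^2$ and $G\simeq\mathrm{PGL}_3(\mathbb R)$.*
2. *$X=\mathcal Q_{3,1}$ and $G\simeq\mathbb P\mathrm O_{\mathbb R}(3,1)$.*
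3. *$X=\mathbb F_0=\mathbb P^1\times\mathbb P^1$ and $G\simeq\mathrm{PGL}_2(\mathbb R)^2\rtimes\mathbb Z/2$, where $\mathbb Z/2$ exchanges the factors.*
4. *$X$ is the del Pezzo surface of degree 6 obtained from $\mathbb F_0$ by blowing up two non-real conjugate points, and $G\simeq\mathrm{SO}_2(\mathbb R)^2\rtimes D_6$.*
5. *$X$ is the del Pezzo surface of degree 6 obtained from $\mathbb F_0$ by blowing up two real points, and $G\simeq(\mathbb R^*)^2\rtimes D_6$.*
6. *$X=\mathbb F_n$ with $n\ge2$, and $G\simeq\mathbb R^{n+1}\rtimes(\mathrm{GL}_2/\mu_n)(\mathbb R)$.*
7. *$X$ is the blow-up of $X_{[2]}$ in $n\geq1$ pairs of non-real conjugate points on the exceptional curves of $X_{[2]}\to\mathcal Q_{3,1}$. There is a split exact sequence*
$$1\to \mathrm{SO}_2(\mathbb R)\rtimes\mathbb Z/2\to G\to H_\Delta\to1.$$
8. *$X$ is the blow-up of $\mathbb F_n$ in a conjugation-invariant set of $2n\ge4$ points on a real section of self-intersection $n$. There is an exact sequence*
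$$1\to \mathbb R^*\rtimes\mathbb Z/2\to G\to H_\Delta\to1.$$
*Let $P$ be a binary form of degree $2n$ with zero set $\Delta$. The sequence fails to split exactly when $n$ is odd and $P\circ J=P$ for some $J\in\mathrm{GL}_2(\mathbb R)$ with $J^2=-1$.*
9. *$X$ is the blow-up of $\mathbb F_0$ in $n\ge2$ pairs of conjugate points on the sections $\mathbb P^1\times\{\pm i\}$. There is a split exact sequence as in (7).*

*In (4) and (5), the map $G\to D_6$ is the action on $\mathrm{Pic}(X_{\mathbb C})$. In (7)–(9), the points blown up lie in distinct fibres, $G$ preserves the conic bundle, and $G\to H_\Delta$ is the action on its base. Groups in different families are not conjugate.*

The proof also gives the conjugacy classes.

**Theorem 1.2.** *Each of the families (1)–(5) is one conjugacy class, and (6) contains one class for each $n$. In (7)–(9), the classes in each family correspond bijectively to the pairs $(\Delta,\pi(X(\mathbb R)))$ modulo $\mathrm{PGL}_2(\mathbb R)$.*

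Theorem 1.1 of [RZ] does not hold as stated. Theorem 1.1 above corrects it in three places.

- Family (9) is missing there (see Remark 4.6).
- The sequence in (8) is said there always to split. It does not split for $P=u^6+v^6$, as $J(u,v)=(v,-u)$ shows.
- In (6) and (8), the quotient by $\mu_n$ must be formed before taking real points. For even $n$, the groups $\mathrm{GL}_2(\mathbb R)/\{\pm1\}$ and $\mathbb R^*/\{\pm1\}$ written there have index 2 in the correct ones.

The journal record of [SZ] mentions a corrigendum closing a gap in the classification. We have not been able to consult it, and we claim no priority for these corrections.

Several ingredients are borrowed. The toric description in Section 3 is classical. Exceptional conic bundles and their equation come from [DI] and [Bl], and real ones occur in the study of involutions in [CMYZ]. The use of two fixed sections in Proposition 4.3 follows [Bl, Lemme 4.3.5] and [RZ, Lemma 4.1]. Wedging vector fields is a standard device for varieties with a dense orbit. Proposition 5.3 is modelled on the classical proof that a non-ruled surface has a unique minimal model [Be, Chapter V].

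## 2. First reductions

### 2.1. Conventions and tools

Surfaces are smooth and projective. A real surface $X$ is a complex surface $X_{\mathbb C}$ with an antiholomorphic involution $\sigma$. It is *rational* if it is birational to $\mathbb P^2$ over $\mathbb R$. Points and curves are those of $X_{\mathbb C}$, and curves are irreducible. A curve is *negative* if its self-intersection is negative. A *conic bundle* is a morphism to $\mathbb P^1$ each of whose fibres is a smooth rational curve or two $(-1)$-curves meeting transversally in one point.

As in [RZ], an *algebraic subgroup* of $\mathrm{Bir}_{\mathbb R}(\mathbb P^2)$ is the group of real points of a real algebraic group acting rationally and faithfully on $\mathbb P^2$. We use two general theorems on group actions.

- **Regularisation.** In characteristic zero, every rational action of an algebraic group is birationally equivalent, over the ground field, to a regular action on a smooth projective variety. See [Br, §§1 and 6].
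- **Rosenlicht's theorem** [Ro]. For an algebraic group acting on a complex variety, the invariant rational functions separate the orbits in a dense open subset.

We also use the textbook theory of complex rational surfaces [Be], [Do], including the following facts.

- A rational surface without $(-1)$-curves is $\mathbb P^2$ or $\mathbb F_n$ with $n\neq1$.
- A del Pezzo surface is $\mathbb F_0$ or a blow-up of $\mathbb P^2$ in distinct points, no three collinear.
- A smooth rational curve of square zero on a rational surface is a fibre of a morphism to $\mathbb P^1$. Every singular fibre of such a morphism contains a $(-1)$-curve, and any proper subset of its components is negative definite.

Finally, the real locus of a rational real surface is connected and Zariski dense, and every $\sigma$-invariant divisor class on such a surface is defined over $\mathbb R$ [Ma].

### 2.2. Models for an infinite group

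Let $G$ be an infinite algebraic subgroup. By regularisation, $G$ is the group of real points of an algebraic group acting faithfully on a rational surface $X$. We may assume that $G$ is Zariski dense in this algebraic group. Let $N\ne1$ be the identity component of its complexification.

The connected group $N$ acts trivially on the discrete group $\mathrm{Pic}(X_{\mathbb C})$. So it preserves every negative curve. It also preserves a very ample class, and is therefore linear.

Put $\Gamma=G\times\langle\sigma\rangle$, and call the $\Gamma$-images of a curve its *translates*. A negative curve has finitely many translates. If the translates of a $(-1)$-curve are pairwise disjoint, they can be contracted equivariantly over $\mathbb R$.

**Proposition 2.1.** *The surface $X$ can be chosen so that one of the following holds.*

- *(a) $X_{\mathbb C}$ has no $(-1)$-curve.*
- *(b) $X$ is a del Pezzo surface of degree 6.*
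- *(c) $X$ has a $\Gamma$-invariant conic bundle with at least one singular fibre, and the components of each singular fibre are exchanged by some element of $\Gamma$.*

*Proof.* **Step 1.** Suppose that $X$ has a $\Gamma$-invariant fibration with general fibre $\mathbb P^1$. Its base has genus zero and a real point, so it is $\mathbb P^1_{\mathbb R}$. Contract orbits of disjoint $(-1)$-curves in the fibres for as long as possible.

Each remaining singular fibre $F$ contains a $(-1)$-curve $E$ meeting a translate $E'\ne E$, which also lies in $F$. Since $(E+E')^2\ge0$, the fibre has no other component. Then $F\cdot E=F\cdot E'=0$ and $K_X\cdot F=-2$ give $E\cdot E'=1$ and $F=E+E'$. So (c) holds unless there is no singular fibre. In that case $X_{\mathbb C}\simeq\mathbb F_n$, and we reach (a), after contracting the negative section if $n=1$.

**Step 2.** Suppose that $N$ has no dense orbit. By the theorems of Rosenlicht and Lüroth, the closures of its general orbits form a pencil. They are rational because $N$ is linear, and the pencil is $\Gamma$-invariant because $\Gamma$ normalises $N$. Blow up the base points and apply Step 1.

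**Step 3.** Suppose that $N$ has a dense orbit. After contractions, every $(-1)$-curve meets one of its other translates. Choose vector fields $\xi_1,\xi_2\in\mathrm{Lie}(N)$ that are independent at a general point. They are tangent to every negative curve. Hence the effective divisor
$$Z=\mathrm{div}(\xi_1\wedge\xi_2)\sim-K_X$$
contains every negative curve.

Assume that (a) fails. Let $E$ be a $(-1)$-curve and $D$ the sum of its translates. Then $D\cdot E\ge0$, and this number is the same for all components of $D$.

If $D\cdot E=0$, then $E$ meets exactly one other translate $E'$, and $E\cdot E'=1$. Contracting $E'$ turns $E$ into a smooth rational curve of square zero, so $E+E'$ is a fibre of a fibration by rational curves. The other $\Gamma$-images of $E+E'$ are disjoint from it, so they are fibres too. Step 1 applies.

If $D\cdot E\ge1$, then $(K_X+D)\cdot D\ge0$. Since $h^2(K_X+D)=h^0(-D)=0$, Riemann–Roch gives
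$$h^0(K_X+D)\ge 1+\tfrac12(K_X+D)\cdot D\geq 1.$$
But $-(K_X+D)\sim Z-D$ is also effective, so $Z=D$.

Now $D$ has positive degree on each of its components, and $D^2>0$. A curve disjoint from $D$ would be negative by the Hodge index theorem, and so would lie in $Z=D$. Thus $-K_X\sim D$ is ample by Nakai's criterion, and $X_{\mathbb C}$ is the blow-up of $\mathbb P^2$ in $r\ge1$ points, no three collinear. The group $N\neq1$ descends to $\mathbb P^2$ and fixes these points, so $r\le3$. If $r\leq 2$, exactly one $(-1)$-curve meets all the others. This curve is $\Gamma$-invariant, which we have excluded. So $r=3$ and (b) holds. ∎

**Lemma 2.2.** *The rational surfaces satisfying (a) are those of (1), (2), (3) and (6), and their automorphism groups are as stated. Under these groups no point has finite orbit. The only curve with finite orbit is the negative section in (6).*

*Proof.* If $X_{\mathbb C}\simeq\mathbb P^2$, the class $-K_X/3$ gives $X\simeq\mathbb P^2$. If $X_{\mathbb C}\simeq\mathbb F_0$, the class $-K_X/2$ embeds $X$ as a quadric with real points. Its signature is $(3,1)$ or $(2,2)$, giving (2) or (3).

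If $X_{\mathbb C}\simeq\mathbb F_n$ with $n\ge2$, the ruling and the negative section are unique, hence real. So $X$ is the projectivisation of a rank two bundle on $\mathbb P^1_{\mathbb R}$. This bundle splits, so $X\simeq\mathbb F_n$.

The automorphism groups are the real points of the classical algebraic groups $\mathrm{PGL}_3$, $\mathbb P\mathrm O(3,1)$, $\mathrm{PGL}_2^2\rtimes\mathbb Z/2$ and $\mathbb G_a^{n+1}\rtimes\mathrm{GL}_2/\mu_n$. In each identity component the real points are Zariski dense. That component is transitive on $X_{\mathbb C}$ in the first three cases. In the last case its orbits are the negative section and its complement. ∎

## 3. Del Pezzo surfaces of degree 6

The complex del Pezzo surface of degree 6 is the blow-up of $\mathbb P^1\times\mathbb P^1$ in $(0,0)$ and $(\infty,\infty)$. Its six $(-1)$-curves generate the Picard group and form a hexagon, whose complement is the torus $T=(\mathbb C^*)^2$.

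The automorphisms preserving each side are the translations by $T$. The maps $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(b,b/a)$ generate a group $W\simeq D_6$ realising all symmetries of the hexagon. So the automorphism group is $T\rtimes W$, and $W$ is the stabiliser of $(1,1)$.

**Proposition 3.1.** *Let $X$ be a rational real del Pezzo surface of degree 6. If $X$ is as in (4) or (5), then $\mathrm{Aut}_{\mathbb R}(X)$ is as stated, and the only curves with finite orbit are the six sides. Otherwise $\mathrm{Aut}_{\mathbb R}(X)$ is conjugate to a subgroup of (2) or (3).*

*Proof.* Real points are dense, so after a translation we may assume that $\sigma$ fixes $(1,1)$. Then $\sigma=w\sigma_0$, where $\sigma_0(a,b)=(\bar a,\bar b)$ and $w\in W$. Since $\sigma_0$ commutes with $W$, we have $w^2=1$ and
$$\mathrm{Aut}_{\mathbb R}(X)=T^\sigma\rtimes C_W(w),$$
where $C_W(w)$ is the centraliser of $w$.

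If $w=1$, we obtain (5). If $w$ is the half-turn, then $\sigma(a,b)=(1/\bar a,1/\bar b)$. Each factor $\mathbb P^1$ then has real points and the two points blown up are conjugate, so we obtain (4). Conversely, the blow-ups in (5) and (4) give these two actions of $\sigma$ on the hexagon. In both cases $T^\sigma$ is Zariski dense in $T$, which proves the assertion about curves.

If $w$ is a reflection, then $C_W(w)$ is generated by two reflections with perpendicular axes. One axis bisects a pair of opposite sides, and this pair is invariant under $\sigma$ and $\mathrm{Aut}_{\mathbb R}(X)$. Contracting it gives a real form of $\mathbb F_0$, and Lemma 2.2 applies. ∎

## 4. Real conic bundles

### 4.1. Reduction to exceptional bundles

**Lemma 4.1.** *Let $C,C'$ be sections of a conic bundle, and let $d$ be the number of singular fibres in which they meet different components. Then $(C-C')^2=-d$.*

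*Proof.* In these $d$ fibres, let $A_1,\dots,A_d$ be the components meeting $C$. The divisor $L=C-C'+\sum A_i$ has degree zero on every component of every fibre. In particular it is linearly equivalent to a combination of such components. Hence $0=L^2=(C-C')^2+2d-d$. ∎

**Definition 4.2.** A conic bundle is *exceptional* if it has $2m\geq4$ singular fibres and two disjoint sections $C,C'$ of square $-m$.

By Lemma 4.1, these sections meet different components of every singular fibre. The surfaces in (7), (8) and (9) are exceptional, with $m=n+1$, $n$ and $n$ respectively.

**Proposition 4.3.** *In case (c) of Proposition 2.1, either $X$ is a del Pezzo surface of degree 6 or the conic bundle is exceptional.*

*Proof.* Let $k\ge1$ be the number of singular fibres. Over $\mathbb C$, contract one component of each to reach some $\mathbb F_n$. Take its negative section or, if $n=0$, a section of square zero through a point blown up. The strict transform $C$ has $C^2=-m<0$.

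The section $C$ meets only one component of each singular fibre, so by (c) it has a translate $C'\ne C$. Lemma 4.1 gives
$$2m+2\,C\cdot C'=d\le k.\tag{$*$}$$

If $k\le2$, then $k=2$ and $m=1$. Contract the two fibre components missing $C$, and then $C$. This presents $X_{\mathbb C}$ as the blow-up of three non-collinear points of $\mathbb P^2$.

If $k\ge3$, then $N$ fixes three points of the base, so it acts trivially on the base. Take $1\ne g\in N$. It fixes every negative section pointwise, and it has at most two fixed points on a general fibre. So $C$ and $C'$ are the only negative sections. The pair $\{C,C'\}$ is therefore $\Gamma$-invariant, and (c) forces $d=k$.

Since $C$ is complete, $g$ acts on its normal bundle by a constant $\lambda$. On a general fibre $g$ is non-trivial and has two fixed points, so $\lambda\neq1$. The fixed scheme of $g$ thus has one-dimensional tangent space at every point of $C$, and so $C'$ cannot meet $C$. Now $(*)$ reads $k=2m$, and $k\geq4$. ∎

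### 4.2. Equations and automorphisms

Let $X$ be a rational real surface with an exceptional conic bundle $\pi$. Let $P(u,v)$ be a real form of degree $2m$ with zero set $\Delta$. Consider the smooth complex surface
$$X_P:\quad xy=P(u,v)\,z^2$$
in the $\mathbb P^2$-bundle over $\mathbb P^1$ with coordinates
$$(u,v;x,y,z)\sim(\lambda u,\lambda v;\lambda^m\mu x,\lambda^m\mu y,\mu z),\qquad\lambda,\mu\in\mathbb C^*.$$

The fibrewise map $[x:z]=[Pz:y]$ presents $X_P$ as the blow-up of $\mathbb F_m$ in the $2m$ points $x=P=0$. Contracting the fibre components of $X$ that meet $C$ presents $X_{\mathbb C}$ as the same blow-up. So $X_{\mathbb C}\simeq X_P$ over $\mathbb P^1$, with $C=\{x=z=0\}$ and $C'=\{y=z=0\}$.

The torus $S=\{(x,y)\mapsto(ax,y/a)\}$ acts on $X_P$. Its invariant curves are $C$, $C'$ and the components of the fibres. Every negative curve is among these, so $C$ and $C'$ are the only curves of square at most $-2$, and the $(-1)$-curves are the components of the singular fibres. Thus the pair $\{C,C'\}$ and the fibration are determined by the surface.

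**Lemma 4.4.** *The automorphisms of $X_P$ are the maps*
$$(M,L)\colon(u,v;x,y,z)\mapsto(M(u,v);L(x,y),z),$$
*where $M,L\in\mathrm{GL}_2(\mathbb C)$ multiply $P$ and $xy$, respectively, by the same constant $c(M)$. The pairs acting trivially are the scalar pairs $(\lambda,\lambda^m)$.*

*Proof.* These maps are automorphisms. They induce every automorphism of the base preserving $\Delta$. They include the involution $\iota\colon x\leftrightarrow y$, which exchanges $C$ and $C'$. It remains to consider an automorphism over $\mathbb P^1$ preserving both $C$ and $C'$. It descends to $\mathbb F_m$ and fixes two disjoint sections there, so it lies in $S$. The last assertion follows from the definition of the coordinates. ∎

**Proposition 4.5.** *The surface $X$ belongs to exactly one of the families (7), (8) and (9), and $\mathrm{Aut}_{\mathbb R}(X)$ fits into the stated exact sequence.*

*Proof.* **Real structures.** By Lemma 4.4, $\sigma$ conjugates $u,v,z$ and sends $(x,y)$ to $(a\bar x,\bar y/a)$ or to $(a\bar y,\bar x/a)$. The condition $\sigma^2=1$ gives $|a|=1$ in the first case and $a\in\mathbb R^*$ in the second. After rescaling $x$ and $y$, and multiplying $P$ by a real constant, we have
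$$\text{(I)}\quad\sigma(x,y)=(\bar x,\bar y)\qquad\text{or}\qquad\text{(II)}\quad\sigma(x,y)=(\bar y,\bar x).$$

In case (I) the morphism to $\mathbb F_m$ is real. So $X$ is in (8), and $\pi(X(\mathbb R))=\mathbb P^1(\mathbb R)$.

In case (II) the equation becomes $x_1^2+x_2^2=Pz^2$ in real coordinates, so $\pi(X(\mathbb R))=\{P\ge0\}$. This set is connected and $P$ has simple roots, so $P$ has $r=0$ or $r=2$ real roots. For each pair of non-real singular fibres, contract one component together with its conjugate. We obtain a real conic bundle $Y$ with $r$ singular fibres. On it $C$ and $C'$ become disjoint conjugate sections of square $-r/2$, and they contain the points blown up by $X\to Y$.

- If $r=0$, then $Y$ is a quadric with a real ruling. So $Y\simeq\mathbb F_0$ and $X$ is in (9).
- If $r=2$, contract $C$ and $C'$. The conjugate components of a singular fibre become curves of square zero meeting once. So we obtain a quadric whose rulings are exchanged by $\sigma$, namely $\mathcal Q_{3,1}$. Thus $Y=X_{[2]}$ and $X$ is in (7).

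The three families are distinguished by whether $C$ is real and, if it is not, by $r$.

**Automorphisms.** The image of $\mathrm{Aut}_{\mathbb R}(X)$ in $\mathrm{PGL}_2(\mathbb R)$ lies in $H_\Delta$. Conversely, let $M\in\mathrm{GL}_2(\mathbb R)$ represent an element of $H_\Delta$. Its lifts are given by
$$L(x,y)=(ax,by)\quad\text{or}\quad L(x,y)=(ay,bx),\qquad ab=c(M).$$
A lift is real exactly when $a,b\in\mathbb R$ in case (I), and when $b=\bar a$ in case (II). In case (II), $M$ preserves $\{P\ge0\}$, so $c(M)>0$. Hence real lifts exist in both cases. Taking $M=1$ gives the kernels $\mathbb R^*\rtimes\langle\iota\rangle$ and $\mathrm{SO}_2(\mathbb R)\rtimes\langle\iota\rangle$. ∎

**Remark 4.6.** An example in family (9) is $x_1^2+x_2^2=(u^4+v^4)z^2$. This family is lost in the proof of [RZ, Lemma 4.7], where a section of $\mathbb F_n$ of non-positive square is taken to be real. That fails for $n=0$.

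**Lemma 4.7.** *The assertions about splitting in (7), (8) and (9) hold.*

*Proof.* The group $H_\Delta$ is finite because $|\Delta|\geq4$. Let $\tilde H$ be the group of real matrices of determinant $\pm1$ representing its elements. It is finite, so we may choose coordinates with $\tilde H\subset\mathrm O_2(\mathbb R)$. The character $c$ takes the values $\pm1$ on $\tilde H$. To split the sequence, it suffices to choose real lifts $(M,\rho(M))$, where $\rho$ is a homomorphism on $\tilde H$ with $\rho(-1)=(-1)^m$.

In case (II) we have $c=1$. Let $\rho(M)$ transform $(x,y)$ as $M$ transforms $((u+iv)^m,(u-iv)^m)$.

In case (I) with $m$ even, take $\rho=\mathrm{diag}(c,1)$.

There remains case (I) with $m$ odd. Suppose that $J^2=-1$ and $c(J)=1$. The square of a real lift of $J$ acts on each fibre by $(x,y)\mapsto(-a^2x,-y/a^2)$ for some $a\in\mathbb R^*$. So the involution of $H_\Delta$ defined by $J$ has no lift of order 2, and the sequence does not split.

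Suppose that there is no such $J$. The group $\tilde H$ is generated by a rotation $R$ of even order $2k$ and possibly a reflection $R'$.

- If $k$ is odd, then $\tilde H=\{\pm1\}\times H'$, where $H'$ is generated by $R^2$ and, if present, $R'$. Take $\rho(-1)=-1$ and $\rho=\mathrm{diag}(c,1)$ on $H'$.
- If $k$ is even, then $(R^{k/2})^2=-1$, so $c(R^{k/2})=-1$. Hence $c(R)=-1$ and $k/2$ is odd. Replacing $R'$ by $RR'$ if necessary, we have $c(R')=-1$. Put $\rho(R)(x,y)=(y,-x)$ and $\rho(R')(x,y)=(-x,y)$. These satisfy the dihedral relations, and $\rho(R)^k=-1$. ∎

## 5. The maximal subgroups

**Proposition 5.1.** *Every infinite algebraic subgroup of $\mathrm{Bir}_{\mathbb R}(\mathbb P^2)$ is conjugate to a subgroup of a group in (1)–(9).*

*Proof.* Apply Proposition 2.1. Case (a) is Lemma 2.2 and case (b) is Proposition 3.1. By Proposition 4.3, case (c) reduces to case (b) or to Proposition 4.5. ∎

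Maximality rests on the following property, which all nine families share.

**Lemma 5.2.** *Let $(X,G)$ be in (1)–(9), and let $B$ be a curve with finite $G$-orbit. Then $B$ is smooth, and one of the following holds.*

- *(i) $B^2\le-2$.*
- *(ii) $B^2=-1$, and $B$ meets $g(B)\ne B$ for some $g\in G$.*
- *(iii) $B^2=0$, and the stabiliser of $B$ in $G$ fixes no point of $B$.*

*Proof.* For (1)–(6) this follows from Lemma 2.2 and Proposition 3.1.

In (7)–(9) the group $S(\mathbb R)$ is Zariski dense in $S$, so $B$ is $S$-invariant. The sections $C$ and $C'$ satisfy (i). The components of a singular fibre are exchanged by $\iota$, so they satisfy (ii). On a smooth fibre, $S(\mathbb R)$ fixes only the two points on $C\cup C'$. These are exchanged by $\iota$, which gives (iii). ∎

**Proposition 5.3.** *Let $X$ and $Y$ be surfaces in (1)–(9), and let $G=\mathrm{Aut}_{\mathbb R}(X)$. Every real birational map $\varphi\colon X\dashrightarrow Y$ with $\varphi G\varphi^{-1}\subset\mathrm{Aut}_{\mathbb R}(Y)$ is an isomorphism.*

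*Proof.* We first show that $\varphi^{-1}$ is a morphism. Let $p\colon V\to X$ be the minimal resolution of the base points of $\varphi$, and put $q=\varphi p\colon V\to Y$. The group $G$ permutes the base points and so acts on $V$.

Suppose that $q$ is not an isomorphism. Then it contracts a $(-1)$-curve $E$, together with all its $G$-images. The curves contracted by $q$ are finite in number and have negative definite intersection matrix. So the $G$-images of $E$ are finite in number and pairwise disjoint.

By minimality $p$ does not contract $E$, so Lemma 5.2 applies to $B=p(E)$. Since $B$ is smooth and $E^2=-1$, exactly $B^2+1$ base points lie on $B$, counting infinitely near ones. Each case of the lemma is now impossible.

- In case (i), this number is negative.
- In case (ii), $p$ is an isomorphism near $B$, so $E$ meets $g(E)\neq E$.
- In case (iii), the unique base point on $B$ is fixed by the stabiliser of $B$.

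So $\varphi^{-1}\colon Y\to X$ is a morphism.

Suppose that it is not an isomorphism. Then $G$ has a finite orbit on $X$. By Lemma 2.2, $X$ is a del Pezzo surface of degree 6 or is exceptional. Hence $K_Y^2<K_X^2\le6$, and $Y$ is exceptional. In particular, each $G$-orbit on $Y$ lies in finitely many fibres.

The groups (4) and (5) have a Zariski dense orbit, so $X$ is exceptional too. Its general fibres are closures of $S(\mathbb R)$-orbits, so $\varphi$ sends them to fibres of $Y$. Every fibre of $Y$ has at most two components. Therefore a fibre of $X$ containing a base point is smooth and contains exactly one. This contradicts (iii) again. ∎

*Proof of Theorem 1.1.* The listed surfaces are rational. Their automorphism groups were computed in Lemma 2.2, Propositions 3.1 and 4.5, and Lemma 4.7. In each case $\mathrm{Aut}(X_{\mathbb C})$ has finitely many components, so $G=\mathrm{Aut}_{\mathbb R}(X)$ is an infinite algebraic subgroup.

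Suppose that $G$ is contained in an algebraic subgroup $G'$. By Proposition 5.1, some $\varphi\colon X\dashrightarrow Y$ conjugates $G'$ into $\mathrm{Aut}_{\mathbb R}(Y)$, with $Y$ in the list. By Proposition 5.3, $\varphi$ is an isomorphism, so $G'=G$. Thus the listed groups are maximal. Proposition 5.1 now shows that every infinite algebraic subgroup lies in a maximal one, and that the list is complete.

By Proposition 5.3, two listed groups are conjugate exactly when their surfaces are isomorphic. Surfaces in different families can be isomorphic over $\mathbb C$ only within $\{(2),(3)\}$, $\{(4),(5)\}$ or $\{(7),(8),(9)\}$. Over $\mathbb R$ these are distinguished, respectively, by the action of $\sigma$ on the rulings, by its action on the hexagon, and by Proposition 4.5. ∎

*Proof of Theorem 1.2.* We have to classify the listed surfaces up to isomorphism. For (1)–(6) this was done in the proofs of Lemma 2.2 and Proposition 3.1.

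In (7)–(9) the surface determines its conic bundle, and hence the pair $(\Delta,\pi(X(\mathbb R)))$ modulo $\mathrm{PGL}_2(\mathbb R)$. Conversely, this pair determines $P$ up to a real factor in case (I), and up to a positive factor in case (II). Such a factor is absorbed by a rescaling of $x$ and $y$ that commutes with $\sigma$. ∎

## References

[Be] A. Beauville, *Complex algebraic surfaces*, 2nd ed., Cambridge University Press, 1996.

[Bl] J. Blanc, *Sous-groupes algébriques du groupe de Cremona*, Transform. Groups 14 (2009), 249–285. arXiv:0802.2689.

[Br] M. Brion, *On models of algebraic group actions*, arXiv:2202.04352.

[CMYZ] I. Cheltsov, F. Mangolte, E. Yasinsky, S. Zimmermann, *Birational involutions of the real projective plane*, arXiv:2208.00217.

[Do] I. Dolgachev, *Classical algebraic geometry: a modern view*, Cambridge University Press, 2012.

[DI] I. Dolgachev, V. Iskovskikh, *Finite subgroups of the plane Cremona group*, in: Algebra, arithmetic, and geometry: in honor of Yu. I. Manin, Vol. I, Birkhäuser, 2009, 443–548.

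[Ma] F. Mangolte, *Real algebraic varieties*, Springer, 2020.

[RZ] M. F. Robayo, S. Zimmermann, *Infinite algebraic subgroups of the real Cremona group*, arXiv:1612.00191. Statements and numbering are cited from the arXiv version.

[Ro] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956), 401–443.

[SZ] J. Schneider, S. Zimmermann, *Algebraic subgroups of the plane Cremona group over a perfect field*, Épijournal Géom. Algébrique 5 (2021), Article 14.
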